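\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Abar}{\bar{\mathbf{A}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Vbar}{\bar{V}_{k,a_p}^{ss}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
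\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reductions in slope 1 via periods]{Reductions of crystalline representations of slope 1 via their periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhattacharya, Ghate and Rozensztajn
on the semisimplified reductions of two-dimensional crystalline
representations of $G_{\Q_p}$ of slope 1, for $p \geq 5$. The proof does not
use the Local Langlands Correspondences, Wach modules or Kisin modules. We
embed the representation in a ring of periods, show that its elements satisfy
one explicit equation, and read off the reduction from a Newton polygon. The
dependence on the weight comes from the first three terms of a binomial
expansion.
\end{abstract}

\maketitle

\section{Introduction}

Let $p \geq 5$ be a prime. The subject of this paper is the reduction mod $p$
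of the two-dimensional crystalline representations of $G_{\Q_p}$ of slope 1.
For weights up to $2p+1$ the answer goes back to Breuil \cite{Br03}. All larger
weights were treated by Bhattacharya-Ghate-Rozensztajn \cite{BGR18}, and we know
of no other complete proof of their result. As in the work of Buzzard-Gee
\cite{BG09} on slopes in $(0,1)$, they transfer the problem to
$\mathrm{GL}_2(\Q_p)$ by means of the $p$-adic and mod $p$ Local Langlands
Correspondences and Berger's compatibility theorem \cite{Ber10}, and then compute
with explicit functions on the Bruhat-Tits tree. Recent papers on slope 2
\cite{GM26}, on fractional slopes \cite{BGV26} and on $p=2$ \cite{BV26} take the
same route. Methods that stay on the Galois side, such as those of
Berger-Li-Zhu \cite{BLZ04} and Bergdall-Levin \cite{BL22}, need the slope to be
large in terms of the weight. Here we show that slope 1 can be treated on the
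Galois side for unbounded weights, and with little computation.

We first fix the notation. Let $v$ be the valuation on $\bar\Q_p$ with
$v(p)=1$, let $E/\Q_p$ be finite, and let $a_p \in E$ have positive valuation,
called the slope. For $k \geq 2$, write $V_{k,a_p}$ for the irreducible
crystalline $E$-representation of $G_{\Q_p}$ for which
$D_{\mathrm{cris}}(V_{k,a_p}^*) = Ee_1 \oplus Ee_2$, with
$$\varphi(e_1) = p^{k-1}e_2, \qquad \varphi(e_2) = -e_1 + a_pe_2,$$
with filtration jumping at $0$ and $k-1$, and with $\Fil^{k-1} = Ee_1$. Its
semisimplified reduction over $\bar\F_p$ is denoted by $\Vbar$ and has
determinant $\omega^{k-1}$, where $\omega$ is the mod $p$ cyclotomic character.
Let $\omega_2$ be a fundamental character of level 2. For $p+1 \nmid n$, let
$\ind(\omega_2^n)$ be the unique representation with determinant $\omega^n$ whose
restriction to inertia is $\omega_2^n \oplus \omega_2^{pn}$. The unramified
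character with value $\lambda$ on a geometric Frobenius is written $\mu_\lambda$.

The theorem below is \cite[Thm.~1.1]{BGR18}, where it is stated for
$k \geq 2p+2$.

\begin{theorem}\label{main}
Let $p \geq 5$, $k \geq p+3$ and $v(a_p)=1$. Put $r = k-2$, and define $b$ by
$2 \leq b \leq p$ and $r \equiv b \bmod (p-1)$.
\begin{enumerate}
\item If $b=2$, put
$u = \dfrac{2}{2-r}\left(\dfrac{a_p}{p} - \dbinom{r}{2}\dfrac{p}{a_p}\right)$. Then
$$\Vbar \cong \begin{cases}
\ind(\omega_2^{b+1}), & \text{if } v(u)<0,\\
\mu_\lambda\,\omega^b \oplus \mu_{\lambda^{-1}}\,\omega, & \text{if } v(u)=0, \text{ where } \lambda = \bar u,\\
\ind(\omega_2^{b+p}), & \text{if } v(u)>0.
\end{cases}$$
\item If $3 \leq b \leq p-1$, then
$$\Vbar \cong \begin{cases}
\mu_\lambda\,\omega^b \oplus \mu_{\lambda^{-1}}\,\omega, & \text{if } p \nmid r-b, \text{ where } \lambda = \overline{\dfrac{b}{b-r}\cdot\dfrac{a_p}{p}},\\
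\ind(\omega_2^{b+1}), & \text{if } p \mid r-b.
\end{cases}$$
\item If $b=p$, then
$$\Vbar \cong \begin{cases}
\ind(\omega_2^{b+p}), & \text{if } p \nmid r-b,\\
\mu_\lambda\,\omega \oplus \mu_{\lambda^{-1}}\,\omega, & \text{if } p \mid r-b, \text{ where } \lambda+\lambda^{-1} = \overline{\dfrac{a_p}{p}-\dfrac{r-p}{a_p}}.
\end{cases}$$
\end{enumerate}
\end{theorem}

\begin{remark}
Two comments on the scope of the paper:
\begin{itemize}
\item From $p$-adic Hodge theory we use the existence and irreducibility of
$V_{k,a_p}$, and the standard facts on period rings listed in
Section~\ref{periods}. No earlier computation of a reduction is used, not even
in small weight.
\item The paper \cite{BGR18} also contains results on non-semisimple reductions
(``peu'' versus ``tr\`es ramifi\'ee'' extensions). We do not reprove those.
\end{itemize}
\end{remark}

The proof has three steps. Let $\alpha$ be the eigenvalue of $\varphi$ of
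valuation 1. An eigenvector for $\alpha$ embeds $V = V_{k,a_p}$ in the space of
periods $x$ with $\varphi(x) = \alpha x$. In the first step
(Section~\ref{basics}) we show that every $x \in V$ satisfies
\begin{equation}\label{theequation}
f x = \alpha\varphi(y) - y \ \text{ for some } y, \qquad
\text{where } f = \sum_{w \geq 0} w^r Y^{-w}.
\end{equation}
Here $f$ is a rational function of $Y$, evaluated at Fontaine's element
$[\varepsilon]$. The weight now appears only through the function $w^r$.

The second step (Section~\ref{quotient}) treats all $b$ together. Since
$v(\alpha)=1$, the period $x$ is described mod $p$ by a single element $z$ of
characteristic $p$, and \eqref{theequation} turns into an additive equation for
$z$. Up to negligible terms this equation has only two coefficients, $c_0$ and
$c_1$. Its Newton polygon gives the valuation of $z$, and so the action of
inertia. The leading coefficient of $z$ gives the action of Frobenius. Thus
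$\Vbar$ is determined by $b$ and the point
$(\bar c_0 : \bar c_1) \in \mathbb{P}^1(\bar\F_p)$.

The last step is to find this point. Throughout the paper we write
$$r = b + m(p-1), \qquad q = w^{p-1}-1,$$
so that $m \geq 1$, $m \equiv b-r \bmod pm$ and $w^r = w^b(1+q)^m$. It is enough
to expand $(1+q)^m$ up to $q^2$. This is done for $3 \leq b \leq p-1$ in
Section~\ref{generic}, for $b=p$ in Section~\ref{casep} and for $b=2$ in
Section~\ref{case2}. Section~\ref{examples} contains some numerical checks.

Several of the ideas have a history. Reading off tame inertia from the
valuations of solutions of additive equations is the method of Serre
\cite{Ser72} and Fontaine-Laffaille \cite{FL82} in small weight. Equation
\eqref{theequation} is an explicit form of the fact that $V$ is trianguline in
the sense of Colmez \cite{Col08}. On the Fargues-Fontaine curve \cite{FF18}, it
says that $V$ is killed by a connecting map $H^0(\O(1)) \to H^1(\O(-1))$. The
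passage from $w^r$ to $f$ is a variant of Colmez's dictionary between functions
on $\Z_p$ and polar parts of Laurent series \cite{Col10}, and
Lemma~\ref{mahler} is a classical kind of estimate for Mahler coefficients.
Finally, the normalization used for $b=2$ is a concrete counterpart of the
blow-up of the space of trianguline parameters, which Chitrao-Ghate-Yasuda
\cite{CGY} and Ghate \cite{Gha} use to compare weights $p$-adically close to 4
with semistable representations.

\section{Basics}\label{basics}

Let $\O_E$, $\varpi$ and $k_E$ be the ring of integers, a uniformizer and the
residue field of $E$. Put $V = V_{k,a_p}$ and $h = r+1$. The eigenvalues
$\alpha, \beta \in E$ of $\varphi$ satisfy $\alpha+\beta = a_p$ and
$\alpha\beta = p^h$, with $v(\alpha)=1$ and $v(\beta)=r$. In particular
$\alpha \equiv a_p \bmod p^r$.

\subsection{Rings of periods}\label{periods}

Let $F$ be the tilt of $\C_p$, let
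$\varepsilon = (1,\zeta_p,\zeta_{p^2},\dots) \in \O_F$ and $\tau = \varepsilon-1$,
and let $\nu$ be the valuation on $F$ with $\nu(\tau)=1$. Fix compatible powers
$\tau^s$, for $s \in \Q$. Set
$$T^s = [\tau^s], \qquad X = [\varepsilon]-1, \qquad
\xi = X/\varphi^{-1}(X), \qquad t = \log(1+X),$$
$$\bA = \O_E \otimes_{\Z_p} W(\O_F), \qquad
\Abar = \bA/\varpi = k_E \otimes_{\F_p} \O_F, \qquad
\bB^{\mathrm{bd}} = \bA[1/pT].$$
Both $\varphi$ and $G_{\Q_p}$ act $\O_E$-linearly, and $\varphi$ is bijective.
For $\rho>0$, the Gauss valuation on $W(\O_F)[1/pT]$ is
$$v_\rho\Big(\sum_i p^i[z_i]\Big) = \min_i\,\big(i+\rho\,\nu(z_i)\big).$$
We extend $v_\rho$ to $\bB^{\mathrm{bd}}$, and $\nu$ to $k_E \otimes F$, by taking
the minimum over the coordinates in a basis of $\O_E$, respectively $k_E$.

For $0<c\leq\infty$, let $\bB_c$ be the completion of $\bB^{\mathrm{bd}}$ for the
$v_\rho$ with $0<\rho<c$. Put $\bB = \bB_\infty$ and
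$\cR = \varinjlim_{c \to 0}\bB_c$. Since $v_\rho\circ\varphi = v_{p\rho}$, the map
$\varphi$ extends to automorphisms of $\bB$ and $\cR$. As $X \equiv T$ and
$\varphi(X) \equiv T^p \bmod p$, both $X$ and $\varphi(X)$ are units in
$\bB_{1/p}$. A power series $U(X)$ that converges on the open unit disc defines an
element of $\bB$, and $\varphi^n(U) \to U(0)$ because $\varphi^n(X) \to 0$.

We need three standard facts, for which see \cite[Thm.~5.3.7]{Fon94} and
\cite[Ch.~1, 2, 4]{FF18}. We state them for $E=\Q_p$ and use them after tensoring
with $E$.
\begin{enumerate}
\item[(P1)] A finite-dimensional $\varphi$-stable subspace of
$\Fil^0B_{\mathrm{cris}}$ lies in $\bigcap_n\varphi^n(B^+_{\mathrm{cris}})$. This
intersection is a subring of $\bB$, compatibly with $\varphi$, with $G_{\Q_p}$ and
with the maps to $B^+_{\mathrm{dR}}$.
\item[(P2)] The kernel of $\theta:\bB\to\C_p$ is $\xi\bB$. Hence the preimage of
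$\Fil^hB^+_{\mathrm{dR}}$ in $\bB$ is $\xi^h\bB$.
\item[(P3)] Every element of $\bB^{\varphi=p}$ has the form
$\sum_{i\in\Z}p^{-i}[z^{p^i}]$, for some $z \in F$ with $\nu(z)>0$.
\end{enumerate}

\subsection{Generating functions}

Call $g:\Z\to E$ \emph{piecewise polynomial} if it is given by a polynomial in the
variable $w$ on each class mod $p$. Let $\cP$ be the $\O_E$-module of such $g$ for
which $g$ and all its derivatives take values in $\O_E$. It contains $\O_E[w]$.
Write $\Delta g(w) = g(w+1)-g(w)$.

If $g$ is piecewise polynomial, then $\sum_{w\geq0}g(w)Y^{-w}$ is a rational
function in $E[Y^{\pm1},(Y^p-1)^{-1}]$. We denote its value at $Y=1+X$ by
$\hat g \in \bB_{1/p}$.

\begin{lemma}\label{mahler}
If $g \in \cP$, then $\Delta^ng \in p^{\lfloor n/p\rfloor}\cP$ for all $n \geq 0$.
For every piecewise polynomial $g$, we have
$$\hat g = (1+X)\sum_{n\geq1}\Delta^{n-1}g(0)\,X^{-n} \quad\text{in } \bB_{1/p}.$$
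\end{lemma}

\begin{proof}
Since $\Delta^p \equiv (1+\Delta)^p-1 \bmod p\Z[\Delta]$, the function $\Delta^pg$
is congruent mod $p\cP$ to $g(w+p)-g(w) = \sum_{j\geq1}p^jg^{(j)}(w)/j!$, which
lies in $p\cP$. This gives the first claim.

For the second, scale $g$ so that it lies in $\cP$, and iterate the identity
$X\hat g = (1+X)g(0)+\widehat{\Delta g}$. The remainder after $n$ steps is
$X^{-n}\widehat{\Delta^ng}$. The elements of $\cP$ of degree at most $\deg g$ form a
finitely generated $\O_E$-module. So for $\rho<1/p$ the remainder has
$v_\rho \geq \lfloor n/p\rfloor-n\rho-O(1)$, which tends to $\infty$.
\end{proof}

\subsection{Relations}

We view $D_{\mathrm{cris}}(V^*)$ as
$\mathrm{Hom}_{E[G_{\Q_p}]}(V,E\otimes B_{\mathrm{cris}})$. By (P1), its elements
take values in $\bB$. As $e_1$ is not an eigenvector of $\varphi$, we can write
$e_1 = e_\alpha-e_\beta$ with non-zero eigenvectors $e_\alpha$, $e_\beta$ for
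$\alpha$, $\beta$. The map $e_\alpha$ is injective because $V$ is irreducible, and
from now on we identify $V$ with its image in $\bB$. By (P2), for each $x \in V$
there is an $x' \in \bB$ such that
\begin{equation}\label{pair}
\varphi(x) = \alpha x, \qquad \varphi(x') = \beta x', \qquad x-x' \in \xi^h\bB.
\end{equation}

\begin{definition}
An element $f \in \cR$ is a \emph{relation} if $fV \subset (\alpha\varphi-1)\cR$.
\end{definition}

The relations form an $E$-vector space. For any $e \in \cR$ and $x \in V$ we have
$(\alpha^2\varphi(e)-e)x = (\alpha\varphi-1)(ex)$. So $(\alpha^2\varphi-1)e$ is a
relation, which we call \emph{trivial}.

\begin{prop}\label{relation}
The element $\widehat{w^r}$ is a relation.
\end{prop}

\begin{proof}
We have $\widehat{w^r} = (-Y\frac{d}{dY})^r\frac{Y}{Y-1}$, a polynomial of degree
$h$ in $1/X$. Putting $Y=e^t$ shows that it equals $r!\,t^{-h}$ plus a formal power
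series in $t$. Therefore
$$U = 1-t^h\,\widehat{w^r}/r!$$
is a power series in $X$ which converges on the open unit disc and is divisible by
$X^h$.

Let $P_n = \varphi^n(X)/(p^nX)$, a polynomial in $X$ with constant term 1. Then
$t/X = P_n\,\varphi^n(t/X)$, and $P_n \to t/X$. With
$\kappa = \alpha/\beta = \alpha^2/p^h \neq 1$, the series
$$H = \sum_{n\geq0}\kappa^n\varphi^n(U)
    = X^h\sum_{n\geq0}\alpha^{2n}P_n^h\,\varphi^n(U/X^h)$$
therefore converges to an element of $X^h\bB \subset \xi^h\bB$, and
$\kappa\varphi(H) = H-U$. Given $x$, $x'$ as in \eqref{pair}, set
$y_0 = x-x'+(\kappa-1)Hx \in \xi^h\bB$. Then
\begin{equation}\label{y0}
\beta^{-1}\varphi(y_0)-y_0 = (\kappa-1)(1-U)x
= \frac{\kappa-1}{r!}\,t^h\,\widehat{w^r}\,x.
\end{equation}
The right side lies in $(t/X)^h\bB$, so it is divisible by every $P_n^h$.

We claim that $y_0 = P_n^hy_n$ with $y_n \in \bB$, for all $n \geq 0$. Assume this
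for $n$. As $\theta(P_n)=1$, (P2) gives $y_n \in \xi^h\bB$. Since
$\varphi(\xi P_n) = pP_{n+1}$, it follows that $P_{n+1}^h$ divides $\varphi(y_0)$.
By \eqref{y0} it divides $y_0$, which proves the claim.

Now $y_n = \varphi^n(P_1)^hy_{n+1}$ and $\varphi^n(P_1) \to 1$. So each
$v_\rho(y_n)$ is eventually constant, and the $y_n$ converge to some
$y_\infty \in \bB$. Thus $y_0 = t^hy$, with $y = X^{-h}y_\infty \in \cR$. Cancelling
the non-zero-divisor $t^h$ in \eqref{y0} gives
$\alpha\varphi(y)-y = \frac{\kappa-1}{r!}\,\widehat{w^r}x$.
\end{proof}

\section{A quotient of the ring of periods}\label{quotient}

In this section we explain how to recover $\Vbar$ from the two main terms of a
relation.

\subsection{Definition of $Q$}

Let $Q = \tau^{-b}\Abar/\tau^{-b/p}\Abar$. The next lemma serves to eliminate the
unknown $y$ from \eqref{theequation}.

\begin{lemma}\label{residue}
There are an $\O_E$-submodule $\cR^\circ \subset \cR$ and an $\O_E$-linear map
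$\res:\cR^\circ \to Q$ with the following properties.
\begin{enumerate}
\item[(i)] For $a \in \Z$ and $e \in T^{-b}\bA$, the element $(\alpha\varphi)^ae$
lies in $\cR^\circ$, and $\res$ maps it to the class of $e$.
\item[(ii)] The kernel of $\res$ contains a neighbourhood of $0$ in $\bB_{1/p}$.
\item[(iii)] The map $\res$ vanishes on $\cR^\circ\cap(\alpha\varphi-1)\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_a = (\alpha\varphi)^a(T^{-b}\bA) = \alpha^aT^{-bp^a}\bA$ and
$\Lambda = \sum_{a\in\Z}\Lambda_a$, so that $\Lambda[1/p] = \bB^{\mathrm{bd}}$. Since
$T^{-b/p}\bA = \alpha\Lambda_{-1} \subset \varpi\Lambda$, there is a well-defined
surjection
\begin{equation}\label{directsum}
\bigoplus_{a\in\Z}Q \longrightarrow \Lambda/\varpi\Lambda, \qquad
(\bar e_a)_a \longmapsto \sum_a(\alpha\varphi)^ae_a.
\end{equation}
We check that it is injective. An element of the kernel has lifts
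$e_a \in T^{-b}\bA$, almost all zero, with $\sum_a(\alpha\varphi)^ae_a = 0$. If $a$ is
the least index with $e_a \neq 0$, then $e_a$ lies in
$\alpha\bA[1/T]\cap T^{-b}\bA = \alpha T^{-b}\bA$. So $e_a = \alpha\varphi(e')$, with
$e' \in T^{-b/p}\bA$. Replacing $(e_a,e_{a+1})$ by $(0,e_{a+1}+e')$ changes neither the
sum nor the classes in $Q$. After finitely many such moves only one term is left,
and it must be zero.

Next, $\Lambda$ is open for each $v_\rho$. Indeed, choose $C$ with
$C \geq a-\rho bp^a$ for all $a \in \Z$. If $v_\rho(\sum p^a[z_a]) \geq C$, then
$p^a[z_a] \in \Lambda_a$ for all $a$. The $\nu(z_a)$ are bounded below, so also
$\sum_{a\geq N}p^a[z_a] \in \Lambda_N$ for large $N$.

Hence the projection from $\bB^{\mathrm{bd}}$ to the discrete module
$M = \bB^{\mathrm{bd}}/\varpi\Lambda$ extends by continuity to each $\bB_c$. This
gives a map $\pi:\cR\to M$ commuting with $\alpha\varphi$. By \eqref{directsum}, we
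have $M[\varpi] = \Lambda/\varpi\Lambda = \bigoplus_aQ$. Let
$\cR^\circ = \pi^{-1}(M[\varpi])$, and let $\res$ be $\pi$ followed by the sum of the
components. Then (i) and (ii) are clear.

On the direct sum $M[\varpi]$ the operator $\alpha\varphi$ is the shift. So
$\alpha\varphi-1$ is injective on $M[\varpi]$, hence on the torsion module $M$. If
$(\alpha\varphi-1)y \in \cR^\circ$, it follows that $\varpi\,\pi(y)=0$, that is,
$y \in \cR^\circ$. The shift preserves the sum of the components, so (iii) holds.
\end{proof}

\subsection{A lattice in $V$}

For $e \in T\bA$, put
$$\ell(e) = \sum_{i\in\Z}\alpha^{-i}\varphi^i(e) \in \bB^{\varphi=\alpha}.$$
The $i$-th term has $v_\rho \geq \rho p^i-i$. So the series converges, and each
$v_\rho$ is bounded below on $\ell(T\bA)$. The ideal $T\bA$ is $G_{\Q_p}$-stable,
the map $\ell$ is $\O_E[G_{\Q_p}]$-linear, and $\ell(\varphi e) = \alpha\ell(e)$.

\begin{lemma}\label{lattice}
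The module $L = V\cap\ell(T\bA)$ is a $G_{\Q_p}$-stable lattice in $V$. If $Z$ is
the image of $\ell^{-1}(V)$ in $\tau\Abar/\tau^p\Abar$, then $\ell$ induces a
$G_{\Q_p}$-equivariant surjection $Z \twoheadrightarrow L/\varpi L$.
\end{lemma}

\begin{proof}
As $\alpha/p$ is a unit, Lang's theorem gives a unit
$\eta \in \O_E\otimes W(\bar\F_p)$ with $\varphi(\eta) = (\alpha/p)\eta$. By (P3),
$\bB^{\varphi=\alpha} = \eta\,\bB^{\varphi=p}$ is spanned over $E$ by the elements
$\eta\sum_ip^{-i}[z^{p^i}]$. Replacing $z$ by $z^p$ multiplies such an element by
$p$, so we may assume $\nu(z) \geq 1$. The element is then $\ell(\eta[z])$. Thus $L$
spans $V$. Being bounded, it is a lattice.

If $e \in \ell^{-1}(V)$ maps to $0$ in $Z$, then $e = \varpi e'+\varphi(e'')$ with
$e',e'' \in T\bA$. Hence
$\ell(e) = \varpi\,\ell(e'+\frac{\alpha}{\varpi}e'') \in \varpi L$.
\end{proof}

\subsection{Negligible elements}

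Define $n_a$ and $n'_a$, for $a \in \Z$, by
$$n_0 = b+1, \qquad n_1 = b+p, \qquad n_{a+2} = p\,n_a, \qquad
n'_a = \frac{2\,n_{a+1}}{p+1}.$$
For all $a$ we have
\begin{equation}\label{ineq}
n'_a \leq n_a, \qquad n'_{a+1} \geq \tfrac53\,n_a, \qquad n_a \leq p^a+b.
\end{equation}
The first inequality need only be checked for $a=0,1$, where it says $b \geq 1$ and
$b \leq p$. The second says $p \geq 5$. The third is immediate for $a=0,1,2$, while
$n_a \leq 2$ for $a<0$ and $n_a \leq p^a$ for $a \geq 3$.

Let $\cN$ be the closure in $\bB_{1/p}$ of the sum of the modules
$\alpha^aT^{-n}\bA$, over all integers $a$, $n$ with $n<n'_a$. Let
$\cU = 1+p\bA+T\bA$.

\begin{lemma}\label{negligible}
The following hold.
\begin{enumerate}
\item[(i)] If $n_a \geq 2$ and $1 \leq n \leq n_a$, then
$\alpha^aX^{-n} \equiv \alpha^aT^{-n} \bmod \cN$.
\item[(ii)] Let $g$ be a polynomial of degree $n-1$ with $g(\Z) \subset p^a\O_E$,
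where $a \geq 0$. If $n<n'_a$, then $\hat g \in \cN$. If $n=n_a$ and
$c = \Delta^{n-1}g(0)$ has valuation $a$, then $\hat g \in c\,T^{-n}\cU+\cN$.
\item[(iii)] If $g \in \cP$ and $g(\Z) \subset p^3\O_E$, then $\hat g \in \cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X \in T+p\bA$, the binomial series writes $\alpha^a(X^{-n}-T^{-n})$ as a
convergent sum of elements of $\alpha^{a+j}T^{-n-j}\bA$, for $j \geq 1$. By
\eqref{ineq}, $n+j \leq (3/2)^jn_a<n'_{a+j}$. This proves (i), and (ii) follows from
(i) and Lemma~\ref{mahler}.

For (iii), Lemma~\ref{mahler} shows that $\Delta^{n-1}g(0) \in p^a\O_E$, with
$a = \max(3,\lfloor(n-1)/p\rfloor)$. As $n_2 \geq 3p$, we get
$n \leq p(a+1)<(5/3)^{a-2}\cdot3p \leq n'_a$. So every term of $\hat g$ lies in $\cN$,
by (i).
\end{proof}

Recall that $q = w^{p-1}-1$. By Fermat's little theorem, $w^bq^j$ takes values in
$p^{\min(b,j)}\Z$.

\begin{cor}\label{threeterms}
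We have
$$\widehat{w^b} \in b!\,T^{-n_0}\cU+\cN \ \text{ if } b<p, \qquad
\widehat{w^bq} \in -(b-1)!\,p\,T^{-n_1}\cU+\cN, \qquad
\widehat{w^bq^2} \in \cN.$$
\end{cor}

\begin{proof}
Apply Lemma~\ref{negligible} (ii) with $a=0,1,2$. For $a=1$, note that
$(b+p-1)! \equiv -(b-1)!\,p \bmod p^2$. For $a=2$, note that
$n'_2-(b+2p-1) = (p-1)(b-1)/(p+1)>0$.
\end{proof}

\subsection{The Newton polygon}

Let $c_0,c_1 \in \O_E$, with at least one of them a unit. We say that a relation has
\emph{type} $(c_0,c_1)$ if it lies in
$$c_0\,T^{-n_0}\cU+c_1\,\alpha\,T^{-n_1}\cU+\cN.$$

\begin{prop}\label{criterion}
Suppose that there is a relation of type $(c_0,c_1)$.
\begin{enumerate}
\item[(i)] If $\bar c_0 = 0$, then $\Vbar \cong \ind(\omega_2^{b+p})$.
\item[(ii)] If $b<p$ and $\bar c_1 = 0$, then $\Vbar \cong \ind(\omega_2^{b+1})$.
\item[(iii)] If $b<p$ and $\bar c_0\bar c_1 \neq 0$, then
$\Vbar \cong \mu_\lambda\,\omega^b\oplus\mu_{\lambda^{-1}}\,\omega$, with
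$\lambda = -\bar c_0/\bar c_1$.
\item[(iv)] If $b=p$ and $\bar c_0 \neq 0$, then
$\Vbar \cong \mu_\lambda\,\omega\oplus\mu_{\lambda^{-1}}\,\omega$, with
$\lambda+\lambda^{-1} = -\bar c_1/\bar c_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be the relation. Let $\tilde z \in \ell^{-1}(V)$ have non-zero image in $Z$,
and let $z$ be its image in $\Abar$. Then $s = \nu(z)$ lies in $[1,p)$, and
$$z = \zeta\tau^s+(\text{terms of higher valuation}), \qquad
0 \neq \zeta \in k_E\otimes\bar\F_p.$$
Let $\sigma$ be the restriction of $\varphi$ to $k_E\otimes\bar\F_p$. Define $c_j$ for
all $j \in \Z$ by $c_{j+2} = c_j$, and put
$$J = \{j \in \Z : \bar c_j \neq 0\}, \qquad d_j = p^js-n_j, \qquad
d = \min_{j\in J}d_j.$$
Both $d_{-1}$ and $d_{-2}$ are less than $-b/p$, because $s<p$. Also $d_j \to 0$ as
$j\to-\infty$, and $d_j\to\infty$ as $j\to\infty$. So the minimum exists, and $d<-b/p$.

\emph{Step 1: the equation.} We claim that
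\begin{equation}\label{leading}
\sum_{j\in J,\ d_j=d}\bar c_j\,\sigma^j(\zeta) = 0.
\end{equation}
By Lemma~\ref{residue} (ii), to show that $f\ell(\tilde z)$ lies in $\cR^\circ$ and to
compute its image under $\res$, we may replace $\ell(\tilde z)$ by a long partial sum,
and the part of $f$ in $\cN$ by a close enough finite sum. Then $f$ becomes a finite
sum of terms $\alpha^ae$ with $e \in T^{-n_a}\bA$. Two of these are the main terms, with
$a=0$ and $a=1$, and all the others satisfy $\nu(\bar e)>-n'_a$. With $j = 2i-a$, we have
$$\alpha^ae\cdot\alpha^{-i}\varphi^i(\tilde z)
= (\alpha\varphi)^{a-i}\big(\varphi^{i-a}(e)\,\varphi^j(\tilde z)\big).$$
Since $p^{i-a}n_a = n_j$, the element in brackets lies in
$T^{p^j-n_j}\bA \subset T^{-b}\bA$, by \eqref{ineq}. So $f\ell(\tilde z) \in \cR^\circ$.
Parts (i) and (iii) of Lemma~\ref{residue} now show that the sum of all the elements
$\varphi^{i-a}(\bar e)\varphi^j(z)$ vanishes in $Q$. In particular, this sum has
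valuation greater than $d$.

The two main terms contribute $\bar c_j\sigma^j(\zeta)\tau^{d_j}$ plus terms of higher
valuation for each $j \in J$, and nothing for $j \notin J$. Any other contribution has
valuation strictly greater than
$$p^js-n'_j = \frac{d_{j+1}+p\,d_{j-1}}{p+1}.$$
If $j \in J$, the left side is at least $d_j \geq d$. If $j \notin J$, then
$j\pm1 \in J$, and the right side is at least $d$. Taking the coefficient of $\tau^d$
proves \eqref{leading}.

\emph{Step 2: its solutions.} By \eqref{leading}, the minimum $d$ is attained at least
twice on $J$.

Suppose that $J$ is a single class mod 2. We have
$$d_{j+2}-d_j = p^j(p-1)\big((p+1)s-p^{-j}n_j\big),$$
and $p^{-j}n_j$ decreases strictly along $J$. So $(p+1)s = p^{-j}n_j$ for some
$j \in J$, and the minimum is attained exactly at $j$ and $j+2$. In cases (i) and (ii)
this gives
\begin{equation}\label{irred}
s \in p^{\Z}\cdot\frac{n}{p+1}, \qquad \text{with } n = b+p \text{ and } n = b+1
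\text{ respectively.}
\end{equation}

Suppose that $J=\Z$. We have
$$d_{j+1}-d_j = p^j(p-1)(s-s_j), \qquad
\text{where } s_{2i} = p^{-i} \text{ and } s_{2i-1} = bp^{-i}.$$
The sequence $s_j$ is non-increasing, so $s$ must be one of the $s_j$. In case (iii),
either $s=1$ and the minimum is attained at $j=0,1$, or $s=b$ and it is attained at
$j=-1,0$. With $\lambda = -\bar c_0/\bar c_1$, equation \eqref{leading} becomes
\begin{equation}\label{red}
s=1 \text{ and } \sigma^{-1}\zeta = \lambda^{-1}\zeta, \qquad\text{or}\qquad
s=b \text{ and } \sigma^{-1}\zeta = \lambda\zeta.
\end{equation}

In case (iv), $J$ is $\Z$ or $2\Z$. Either way the above gives $s=1$, and
$d = d_0 = d_1 = d_2$ is smaller than the other $d_j$. So
\begin{equation}\label{scalar}
s=1 \quad\text{and}\quad
\bar c_0\,\zeta+\bar c_1\,\sigma\zeta+\bar c_0\,\sigma^2\zeta = 0.
\end{equation}

\emph{Step 3: the Galois action.} The filtration of $Z$ by $\nu$ is $G_{\Q_p}$-stable,
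and by Step 2 it has at most two jumps. Taking leading terms embeds the graded piece of
degree $s$ in $(k_E\otimes\bar\F_p)\tau^s$. By Lemma~\ref{lattice}, every
Jordan-H\"older factor of $L/\varpi L$ is a subquotient of one of these pieces.

On leading terms, inertia acts on $\tau^{1/(p+1)}$ by a fundamental character of
level 2, since the corresponding element of $\C_p$ has valuation $p/(p^2-1)$; see
\cite[\S1]{Ser72}. So in cases (i) and (ii), \eqref{irred} shows that $\omega_2^n$ or
$\omega_2^{pn}$ occurs in the restriction of $\Vbar$ to inertia. As $p+1 \nmid n$, these
conjugate characters are distinct, and both occur. The determinant is
$\omega^{b+1} = \omega^n$, so $\Vbar \cong \ind(\omega_2^n)$.

If $s$ is an integer, then $G_{\Q_p}$ acts on $\tau^s$ by $\omega^s$. Its action on
$\zeta$ is unramified, and a geometric Frobenius acts as $\sigma^{-1}$. So
\eqref{red} in case (iii), and \eqref{scalar} in case (iv), show that $\Vbar$ contains
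one of the two characters in the statement. The determinant gives the other.
\end{proof}

\section{The case $3 \leq b \leq p-1$}\label{generic}

It remains to bring the relation $\widehat{w^r}$ into the form required by
Proposition~\ref{criterion}. For any $b$, write
\begin{equation}\label{expansion}
w^r = w^b+m\,w^bq+\binom m2w^bq^2+R, \qquad
R = \sum_{j\geq3}\binom mj w^bq^j \in \Z[w].
\end{equation}
If $b \geq 3$, then $R$ takes values in $p^3\Z$, so $\hat R \in \cN$ by
Lemma~\ref{negligible} (iii).

\begin{prop}\label{typegeneric}
If $3 \leq b \leq p-1$, there is a relation of type
$\big(b!,\ -(b-1)!\,mp/\alpha\big)$.
\end{prop}

\begin{proof}
By \eqref{expansion} and Corollary~\ref{threeterms}, the relation $\widehat{w^r}$ has
this type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
Recall that $m \equiv b-r \bmod p$. If $p \mid m$, apply
Proposition~\ref{criterion} (ii). Otherwise apply part (iii), where $\lambda$ is the
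reduction of $\frac bm\cdot\frac\alpha p$, hence of
$\frac{b}{b-r}\cdot\frac{a_p}{p}$.
\end{proof}

\section{The case $b=p$}\label{casep}

Here $b!$ is no longer a unit, and when $p \mid m$ we have to divide the relation by
$p$. Note that
$$n_{-1} = n'_{-1} = 2, \qquad n_0 = p+1, \qquad n'_0 = \frac{4p}{p+1}, \qquad
n_1 = n'_1 = 2p.$$

\begin{prop}\label{typep}
Let $b=p$.
\begin{enumerate}
\item[(i)] If $p \nmid m$, there is a relation of type $(0,\ mp/\alpha)$.
\item[(ii)] If $p \mid m$, there is a relation of type $(-1,\ \alpha/p+m/\alpha)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $w^p = w+(w^p-w)$. Lemma~\ref{negligible} (ii), with $a=0$ for the first
summand and $a=1$ for the second, gives $\widehat{w^p} \in \cN$. By \eqref{expansion}
and Corollary~\ref{threeterms}, we get $\widehat{w^r} \in mp\,T^{-n_1}\cU+\cN$.

(ii) Now $p$ divides $r$, $m$, $\binom m2$ and $\binom m3$. The second formula in
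\eqref{expansion} shows that $R$ takes values in $p^4\Z$, and the first shows that its
derivative lies in $p\Z[w]$. So $R/p \in \cP$, and $\hat R/p \in \cN$ by
Lemma~\ref{negligible} (iii). Hence
$$\frac1p\,\widehat{w^r} \equiv
\frac1p\,\hat w+\frac1p\,\big(\widehat{w^p}-\hat w\big)+\frac mp\,\widehat{w^pq}
\mod \cN.$$
We take the three terms in turn. As $\hat w = X^{-2}+X^{-1}$, the first is congruent to
$p^{-1}T^{-2}$, by Lemma~\ref{negligible} (i) with $a=-1$. The second lies in
$-T^{-n_0}\cU+\cN$, by Lemma~\ref{negligible} (ii) applied to $(w^p-w)/p$. The third lies
in $mT^{-2p}\cU+\cN$, by Corollary~\ref{threeterms}. This set is $mT^{-2p}+\cN$, because
$p \mid m$ and $2p = n'_1<n'_2$. Adding the trivial relation
$$(\alpha^2\varphi-1)(p^{-1}T^{-2}) = \frac{\alpha^2}{p}\,T^{-2p}-p^{-1}T^{-2}$$
gives a relation in $-T^{-n_0}\cU+(\alpha^2/p+m)\,T^{-n_1}+\cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (3)]
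If $p \nmid m$, apply Proposition~\ref{criterion} (i). If $p \mid m$, apply part (iv).
In this case $m \equiv p-r \bmod p^2$, so
$\frac\alpha p+\frac m\alpha \equiv \frac{a_p}{p}-\frac{r-p}{a_p} \bmod p$.
\end{proof}

\section{The case $b=2$}\label{case2}

Here the values of $R$ on $p\Z$ need not be divisible by $p^3$. We correct this with a
trivial relation, and the correction accounts for the term $\binom r2$ in the theorem.

\begin{prop}\label{type2}
Let $b=2$ and $c = 1-\binom{m-1}{2}\,p^2/\alpha^2$. Let $\gamma \in \{c,m\}$ have minimal
valuation. Then there is a relation of type $\big(2c/\gamma,\ -mp/(\alpha\gamma)\big)$.
\end{prop}

Let $\delta \in \cP$ be the function equal to $w^2$ on $p\Z$ and to $0$ elsewhere.

\begin{lemma}\label{remainder}
If $g = R+\binom{m-1}{2}\delta$, then $\hat g \in m\,\cN$.
\end{lemma}

\begin{proof}
We check that $g/m$ satisfies the two hypotheses of Lemma~\ref{negligible} (iii).

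First consider its values. If $p \nmid w$, then $p \mid q$, and
$g(w)/m = w^2\sum_{j\geq3}\binom{m-1}{j-1}q^j/j$ lies in $p^3\Z_p$, as $p \geq 5$. If
$p \mid w$, the identity $\binom{m-1}{2} = 1-m+\binom m2$ gives
$$g(w) = w^r-m\,w^2(q+1)-\binom m2w^2(q^2-1).$$
This lies in $mp^3\Z_p$, since $q+1 = w^{p-1}$ and $r \geq m+3$.

Next, $g \equiv w^r-w^2+\delta \bmod m\cP$, so it remains to see that
$w^r-w^2+\delta \in m\cP$. Away from $p\Z$, the functions $w^r$ and $w^2$ have congruent
derivatives of all orders $j \geq 0$ mod $m\Z_p$, because $r \equiv 2$ and
$w^{r-2} = (1+q)^m \equiv 1 \bmod m\Z_p$. On $p\Z$ the function is $w^r$. Its $j$-th
derivative is divisible by $p^{r-2}$ if $j \leq 2$, and by $r-2$ if $j \geq 3$. Both
numbers lie in $m\Z_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{type2}]
By the definition of the generating function, $\hat\delta = p^2\varphi(\widehat{w^2})$.
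So $\hat\delta-\frac{p^2}{\alpha^2}\widehat{w^2}$ is a trivial relation. Adding
$\binom{m-1}{2}$ times it to $\widehat{w^r}$, and using \eqref{expansion}, we obtain the
relation
$$c\,\widehat{w^2}+m\,\widehat{w^2q}+\binom m2\widehat{w^2q^2}+\hat g.$$
Divide by $\gamma$, and apply Corollary~\ref{threeterms} and Lemma~\ref{remainder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (1)]
For the type $(c_0,c_1)$ just found, we have
$$-\frac{c_0}{c_1} = \frac2m\left(\frac\alpha p-\binom{m-1}{2}\frac p\alpha\right).$$
Modulo $pm\O_E$, we have $\alpha/p \equiv a_p/p$ and
$\binom{m-1}{2} \equiv \binom{1-r}{2} = \binom r2$. Since $2-r = m(1-p)$, it follows that
$$-c_0/c_1 \in (1-p)u+p\O_E.$$
So the cases $v(u)<0$, $v(u)=0$ and $v(u)>0$ fall under parts (ii), (iii) and (i) of
Proposition~\ref{criterion} respectively, and $\lambda = \bar u$ in the middle case.
\end{proof}

\section{Examples}\label{examples}

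As a check on the constants, we apply Propositions~\ref{typegeneric} and \ref{type2} to
three examples taken from the last section of \cite{BGR18}. In each, $a_p$ is the $p$-th
Fourier coefficient of the normalized cusp form of level 1 and weight $k$.
\begin{itemize}
\item For $k=12$ and $p=7$, we have $b=4$, $m=1$ and $a_p/p = -2392 \equiv 2$. So
$\lambda = 4\cdot2 = 1$ in $\F_7$, and $\Vbar \cong \omega^4\oplus\omega$.
\item For $k=12$ and $p=5$, we have $b=2$, $m=2$ and $a_p/p = 966 \equiv 1$. Here
$\binom{m-1}{2}=0$, so $\lambda = 1$, and $\Vbar \cong \omega^2\oplus\omega$.
\item For $k=16$ and $p=5$, we have $b=2$, $m=3$ and $a_p/p = 10422 \equiv 2$. Here
$\binom{m-1}{2}=1$, so $\lambda = \frac23(2-\frac12) = 1$, and
$\Vbar \cong \omega^2\oplus\omega$.
\end{itemize}
All three agree with the congruences of Serre and Swinnerton-Dyer \cite{Ser73}.

\end{document}
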